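# Stable degenerations of adjoint foliated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the stable degeneration theorem for singularities of foliations of any rank in any dimension, without assuming algebraic integrability. At a klt adjoint foliated singularity, the mixed normalised volume has a unique minimiser up to scaling. This minimiser is quasi-monomial and has a finitely generated graded ring. It degenerates the foliation to a $t$-K-semistable foliated cone, which in turn has a unique $t$-K-polystable degeneration. As an application, we show that the local volumes of log canonical foliations on klt varieties of fixed dimension can accumulate only at zero.

## 1. Introduction

Every klt singularity degenerates canonically to a K-semistable Fano cone, through the valuation minimising Li's normalised volume [Li18]. This is the stable degeneration theorem, proved in [Blu18, LX20, LX18, Xu20, XZ21, LWX21, XZ25]. It is the basis of local K-stability and of the boundedness results for singularities in [XZ24].

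Papazachariou [Pap26a] recently introduced $t$-K-stability for adjoint foliated structures, whose canonical class is $(1-t)K_X+tK_{\mathcal F}$, and developed it further in [Pap26b, Pap26c]. In [Pap26a, §8.4] he defines a mixed normalised volume and leaves its study open. His results on Fano structures use the minimal model programme (MMP) for algebraically integrable foliations [CHL+25]. Most foliation singularities are not algebraically integrable, which leads to the following question.

**Question 1.1.** Does an arbitrary foliation singularity have a canonical $t$-K-semistable degeneration?

We show that it does, throughout the klt range of $t$. We work over $\mathbb C$ and fix a real number $t\in(0,1)$.

**Definition 1.1.** A *foliated singularity* $x\in(X,\mathcal F,B)$ consists of a closed point of a klt variety $X=\operatorname{Spec}R$ of dimension $n\ge2$, a foliation $\mathcal F$ of rank $r\geq1$, and a $\mathbb Q$-divisor $B\ge0$ with $K_{\mathcal F}+B$ $\mathbb Q$-Cartier. Let $A_{\mathcal F}$ be the log discrepancy of $(\mathcal F,B)$, and put
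$$A:=(1-t)A_X+tA_{\mathcal F},\qquad \widehat{\operatorname{vol}}{}^{[t]}(v):=A(v)^n\operatorname{vol}(v).$$
The singularity is *$t$-klt* (respectively *$t$-lc*) if $A(E)>0$ (respectively $\geq0$) for every prime divisor $E$ over $X$ whose centre contains $x$. Its *local volume* is the infimum of $\widehat{\operatorname{vol}}{}^{[t]}$ on the set $\operatorname{Val}^*_x$ of valuations centred at $x$ with $A_X<\infty$.

Every foliated singularity is $t$-klt for small $t$, and for all $t<1$ if $(\mathcal F,B)$ is log canonical. We allow a boundary because the initial part of a vector field can vanish along a divisor.

**Theorem 1.2** (See Theorems 5.1, 5.4, 6.4 and 6.6). *Let $x\in(X,\mathcal F,B)$ be $t$-klt.*

1. *The function $\widehat{\operatorname{vol}}{}^{[t]}$ has a minimiser $v\in\operatorname{Val}_x^*$, unique up to scaling.*
2. *The valuation $v$ is quasi-monomial, $\operatorname{gr}_vR$ is finitely generated, and $X_0=\operatorname{Spec}\operatorname{gr}_vR$ is klt.*
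3. *The induced cone $(X_0,\mathcal F_0,B_0;\xi)$ is $t$-klt and $t$-K-semistable, and has the same local volume. Conversely, a valuation as in (2) whose cone is $t$-K-semistable is a minimiser.*
4. *Finitely many special degenerations with vanishing $\beta$-invariant take this cone to a $t$-K-polystable cone, which is unique up to isomorphism.*

For a singular vector field on $\mathbb C^n$, the theorem selects a canonical weighted homogeneous principal part. This is the linear part whenever the latter is not nilpotent (Example 6.8). The theorem also gives the cone criterion proposed in [Pap26a, §8.4] when the two canonical classes are proportional (Corollary 6.7). Our main application is the following.

**Theorem 1.3** (See Section 7). *Fix $n$, $\epsilon>0$ and $t<t'\le1$. Consider the $n$-dimensional $t'$-lc foliated singularities with $B=0$ whose local volume at $t$ is at least $\epsilon$. Their $t$-K-semistable degenerations form a bounded family, and their local volumes form a finite set.*

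The method is to prove two results on foliated log discrepancies which use neither a resolution nor an MMP for foliations. The first, Proposition 3.2, turns a filtration satisfying Wronskian inequalities along the leaves into a valuation of controlled log discrepancy. It provides both convexity and semicontinuity. The second is a maximum principle.

**Theorem 1.4** (See Theorem 4.1). *For every $v\in\operatorname{Val}_x^*$ there are rescaled Kollár components $w_p\ge v$ of $X$ such that $\limsup_p A_{\mathcal F}(w_p)\le A_{\mathcal F}(v)$ for all $(\mathcal F,B)$ simultaneously.*

The components are those used by Li and Xu [LX20]. The new point is that they control every foliation, and we deduce this from the positivity theorem of Campana and Păun [CP19]. We can then apply the theorems of Xu [Xu20] and Xu–Zhuang [XZ25] on the ambient variety.

The overall plan follows the classical theory, including the convexity argument of [XZ21, BLQ24] and the common degenerations of [LWX21]. Formula (2.1) is modelled on Temkin's Kähler seminorm [Tem16], and our Wronskians are higher rank forms of the extactic determinants of [Per01]. The behaviour of differential forms under the ordinary stable degeneration is studied in [XZG26]. In our setting the degeneration itself depends on the foliation.

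We do not treat the case where $K_X$ fails to be $\mathbb Q$-Cartier, nor canonical metrics on the polystable cones.

**Structure of the paper.** Section 2 describes log discrepancies and degenerations of foliations. Section 3 introduces the Wronskians, and Section 4 proves Theorem 1.4. Sections 5 and 6 prove Theorem 1.2 and give examples. Section 7 proves Theorem 1.3.

## 2. Preliminaries

In Sections 2–4, $R$ may be essentially of finite type over $\mathbb C$, so that we can localise at non-closed points. Its fraction field $K$ has transcendence degree $n$, and $\mathfrak m$ is the maximal ideal of $x$. Volumes are used only at closed points of varieties.

### 2.1. Valuations and filtrations

A *filtration* is a function $\nu:R\to[0,\infty]$ with $\nu(0)=\infty$, $\nu(1)=0$, $\nu(\mathfrak m)>0$, and
$$\nu(f+g)\ge\min(\nu(f),\nu(g)),\qquad \nu(fg)\ge\nu(f)+\nu(g).$$
We also require $\nu\le u$ for some $u\in\operatorname{Val}_x^*$. Inequalities between filtrations are meant on $R$. We write $\mathfrak a_\lambda(\nu)=\{\nu\ge\lambda\}$ and $\operatorname{vol}(\nu)=\lim n!\,\ell(R/\mathfrak a_\lambda(\nu))/\lambda^n$.

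A *Kollár component* is the exceptional divisor of a plt blow-up of $x$. A *Kollár valuation* is a quasi-monomial $v\in\operatorname{Val}_x^*$ such that $\operatorname{gr}_vR$ is finitely generated with klt spectrum. The divisorial Kollár valuations are the rescaled Kollár components.

We use the following known results. Here $(X,D)$ is klt.

- **(K1)** [Li18] There is $C$ such that $v\le CA_X(v)\operatorname{ord}_x$ and $A_X(v)/v(\mathfrak m)\le CA_X(v)^n\operatorname{vol}(v)$ on $\operatorname{Val}_x^*$.
- **(K2)** [Blu18] For an integer $e\ge A_X(v)$, we have $\operatorname{Jac}_X^{l-1}\mathfrak a_{(p+e)l}(v)\subset\mathfrak a_p(v)^l$. Moreover, $\operatorname{mult}(\mathfrak a_p(v))/p^n\to\operatorname{vol}(v)$ uniformly on each set $\{v(\mathfrak m)=1,\ A_X(v)\le C\}$.
- **(K3)** [LX20, Proposition 2.10] For an $\mathfrak m$-primary ideal $\mathfrak a$, some Kollár component computes $\operatorname{lct}(X,D;\mathfrak a)$.
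- **(K4)** [Xu20, Theorem 1.1 and §3] A finite log canonical threshold of a graded sequence of ideals is computed by a quasi-monomial valuation. A sequence of rescaled Kollár components over a closed point, with $A_X$ bounded above and the value on $\mathfrak m$ bounded away from zero, has a subsequence with a quasi-monomial limit.
- **(K5)** [XZ25, Theorem 4.1] Let $v\in\operatorname{Val}_x^*$ be monomial on a log smooth model $(Y,E)$, and an lc place of an lc pair $(X,\Gamma)$. Suppose the strict transform of $\Gamma$ contains an effective ample $\mathbb Q$-divisor whose support contains no stratum of $E$. Then $v$ is a Kollár valuation.
- **(K6)** [BLQ24] Let $v,w\in\operatorname{Val}_x^*$, and let $v\boxplus w$ be the filtration given by the ideals $\sum_{i+j\ge\lambda}\mathfrak a_i(v)\cap\mathfrak a_j(w)$. Then $\operatorname{vol}(v\boxplus w)^{-1/n}\ge\operatorname{vol}(v)^{-1/n}+\operatorname{vol}(w)^{-1/n}$, strictly unless $v,w$ are proportional. If $\nu\le\nu'$ have equal volumes, every divisorial valuation takes the same value on $\mathfrak a_\bullet(\nu)$ and $\mathfrak a_\bullet(\nu')$.
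- **(K7)** [CP19, Theorem 1.3] Let $(Y,\Delta)$ be a projective log smooth lc pair with $K_Y+\Delta$ pseudo-effective, and let $\pi$ be an adapted cover. Every quotient of a tensor power of the orbifold cotangent bundle $\pi^*\Omega^1(Y,\Delta)$ has non-negative degree on $\pi^*\alpha$, for each movable class $\alpha$.

### 2.2. Foliated log discrepancy

Shrink $X$ and choose $m$ with $mK_X\sim m(K_{\mathcal F}+B)\sim0$. Let $\Pi$ be a rational $r$-vector field spanning $\bigwedge^r\mathcal F$. There is a formal $m$-th root $\gamma$ of a rational function such that $\tau=\gamma\Pi$ has divisor $B$ as a section of $\det T_{\mathcal F}$. Conversely, $\tau$ determines $(\mathcal F,B)$. For $f=(f_1,\dots,f_r)\in(K^*)^r$, put
$$\{f\}=\tau(df_1\wedge\dots\wedge df_r),\qquad [f]=\{f\}/(f_1\cdots f_r).$$
Effectivity of $B$ means that $\{f\}^m\in R$ whenever all $f_i\in R$. We write $\tau_X$ for the tensor of $(T_X,0)$. Everything proved for $\tau$ applies to $\tau_X$.

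For a valuation $v$, define
$$A_{\mathcal F}(v)=\sup_f\,\bigl(-v([f])\bigr).\tag{2.1}$$
This function is lower semicontinuous. Since $d\log(g/h)=d\log g-d\log h$, it suffices to take $f_i\in R$.

Call $f$ *$\epsilon$-optimal* if it comes within $\epsilon$ of the supremum. For such $f$, let $\theta_1,\dots,\theta_r$ be the $K$-basis of $\mathcal F$ dual to the forms $d\log f_i$. By Cramer's rule, $\theta_ig/g=[f_1,\dots,g,\dots,f_r]/[f]$. Hence
$$v(\theta_ig)\ge v(g)-\epsilon\quad\text{for all }g\in K.\tag{2.2}$$

**Lemma 2.1.** *For $\tau_X$, formula (2.1) gives the usual $A_X$. If $A_X(v)<\infty$, the following hold.*

1. *If $y=(y_1,\dots,y_n)$ is $\epsilon$-optimal for $\tau_X$, then*
$$0\le A_{\mathcal F}(v)-\max_{|I|=r}\bigl(-v([y_I])\bigr)\le r\epsilon.$$
*If $v$ is monomial in étale coordinates $y$ on a smooth model, one can take $\epsilon=0$. On divisors, (2.1) is the usual log discrepancy of $(\mathcal F,B)$.*
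2. *There is a net of divisorial valuations converging to $v$ along which $A_X$ and $A_{\mathcal F}$ converge to their values at $v$.*
3. *Suppose a torus $T$ acts on $X$ and $\tau$ is homogeneous. Let $v^T$ be the invariant valuation agreeing with $v$ on homogeneous elements. Then $A_{\mathcal F}(v^T)\le A_{\mathcal F}(v)$. If $v$ is invariant and $\xi+v$ is its twist by a non-negative weight $\xi$, then $A_{\mathcal F}(\xi+v)=A_{\mathcal F}(\xi)+A_{\mathcal F}(v)$.*

*Proof.* If $v$ is monomial in $y$, the derivations $y_i\partial/\partial y_i$ do not decrease $v$. So $y$ is $0$-optimal for $\tau_X$, and the supremum is $A_X(v)$.

In general, $A_X(v)=\sup_YA_X(v_Y)$, where $v_Y$ is the retraction to a log smooth model [JM12, BdFFU15]. Adapted coordinates on $Y$ show that (2.1) is at least $A_X(v_Y)$. Conversely, for fixed $f$ and high $Y$ we have $-v([f])=-v_Y([f])\le A_X(v_Y)$.

For (1), write $\tau=\sum_I[y_I]\theta_I$ in the basis dual to the $d\log y_i$, and apply (2.2). For $v=\operatorname{ord}_E$, the result is the pole order of $\tau$ in $\bigwedge^rT_Y(-\log E)$. This is the discrepancy of $E$, plus $1$ if $E$ is not invariant.

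For (2), take a high retraction of $v$ and perturb its weights to rational numbers. An $\epsilon$-optimal $y$ for $v$ is then $3\epsilon$-optimal for the new valuation, so (1) applies to both.

For (3), multilinearity of $\{f\}$ shows that for an invariant valuation the supremum may be taken over homogeneous tuples. On these, $v^T([f])=v([f])$ and $\xi([f])$ is constant. ∎

### 2.3. Degenerations of foliations

Let $v$ be a Kollár valuation. Put $R_0=\operatorname{gr}_vR$ and $X_0=\operatorname{Spec}R_0$, and let $\xi$ be the valuation given by the grading.

Choose a $0$-optimal $f$, so that $\tau=[f]\,\theta_1\wedge\dots\wedge\theta_r$. The $\theta_i$ commute, since their brackets lie in $\mathcal F$ and kill every $f_j$. By (2.2) they induce commuting derivations $\bar\theta_i$ of $\operatorname{Frac}R_0$ of degree zero, dual to the forms $d\log\operatorname{in}(f_j)$. These span a foliation $\mathcal F_0$. Set
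$$\tau_0=\operatorname{in}([f])\,\bar\theta_1\wedge\dots\wedge\bar\theta_r.$$
For every tuple $g$,
$$[\operatorname{in}g]\ \text{ is the class of }[g]\text{ in degree }-A_{\mathcal F}(v).\tag{2.3}$$
Thus $\tau_0$ is independent of $f$, its divisor $B_0$ is effective, and $A_{\mathcal F_0}(\xi)=A_{\mathcal F}(v)$. We call $(X_0,\mathcal F_0,B_0;\xi)$ the *degeneration along $v$*.

We also have $A_{X_0}(\xi)=A_X(v)$ [LX18, Lemma 2.58]. Therefore the effective invariant divisor of $(\tau_X)_0$ misses the vertex, and is zero. So we may take $(\tau_X)_0=\tau_{X_0}$.

## 3. Wronskians and filtrations

Let $k$ be a positive multiple of $m(r+1)$, and set
$$N=\binom{k+r}{r},\qquad M=\frac{kN}{r+1}=\sum_{b\in\mathbb N^r,\ |b|\le k}b_1.$$
Choose any $K$-basis $\theta_i$ of $\mathcal F$ and write $\tau=c\,\theta_1\wedge\dots\wedge\theta_r$. Define
$$W_k(g_1,\dots,g_N)=c^M\det\bigl(\theta_1^{b_1}\cdots\theta_r^{b_r}g_j\bigr)_{|b|\le k,\ 1\le j\le N}.$$

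Since $\mathcal F$ is closed under brackets, a change of basis $P$ acts on the rows by a block triangular matrix with diagonal blocks $\operatorname{Sym}^jP$. This matrix has determinant $(\det P)^M$, so $W_k$ is independent of the basis.

The map $W_k$ is $\mathbb C$-multilinear. It sends $R^N$ to $R$, as one checks in codimension one. By Leibniz's rule and the use of the basis dual to the $df_i$, if $\{f\}\ne0$ then
$$W_k\bigl((gf^b)_{|b|\le k}\bigr)=C\,g^N\{f\}^M,\qquad C\in\mathbb C^*.\tag{3.1}$$

**Definition 3.1.** A filtration $\nu$ has *level $\alpha\in\mathbb R$ for $\tau$* if, for all such $k$ and all $g_j\in R$,
$$\nu(W_k(g_1,\dots,g_N))\ge\sum_j\nu(g_j)-M\alpha.$$

Letting $\epsilon\to0$ in (2.2) shows that each $v\in\operatorname{Val}_x^*$ has level $A_{\mathcal F}(v)$. The following is a converse.

**Proposition 3.2.** *Let $\nu$ have level $\alpha_X$ for $\tau_X$ and level $\alpha$ for $\tau$. Let $u\ge\nu$ be a valuation, $0\ne h\in R$, and $\epsilon>0$. Then there is a valuation $w\ge\nu$ with*
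$$A_X(w)\le\alpha_X,\qquad A_{\mathcal F}(w)\le\alpha,\qquad w(h)\le u(h)+\epsilon.$$

*Proof.* Replacing $h$ by $h^jh_0$ with $j\gg0$, we may assume that $h$ vanishes on the singular locus. Let $\mathcal W$ be the compact space of semivaluations $w:R\to[0,\infty]$ with $w\ge\nu$.

*Step 1: choosing a semivaluation.* Fix non-zero $f_1=h,f_2,\dots,f_p\in R$. The function $\phi(b)=\nu(f^b)$ on $\mathbb N^p$ is increasing, superadditive and bounded by $u(f^b)$. Hence $\phi(\lfloor jb\rfloor)/j$ converges locally uniformly on $\mathbb R^p_{>0}$ to a concave homogeneous function $\bar\phi$. The spectral radius formula [Ber90, Theorem 1.3.1] gives
$$\bar\phi(b)=\min_{w\in\mathcal W}\sum_i b_iw(f_i).$$

Choose a point $a$ where $\bar\phi$ is differentiable, with $a_1=1$ and the other coordinates small. Let $w$ attain the minimum there. Then $w(h)\le\bar\phi(a)\le u(h)+\epsilon$, and $b\mapsto\sum b_iw(f_i)$ is the differential of $\bar\phi$ at $a$.

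*Step 2: the bracket inequalities.* Let $f_I$ be an $r$-tuple from our list with $\{f_I\}\ne0$, and let $\delta>0$. Put $g=f^{\lfloor Lka\rfloor}$. Take first $L$ large and then $k$ large. Differentiability and uniform convergence give
$$\nu(gf_I^b)\ge w(gf_I^b)-\delta k\qquad(|b|\le k).$$
By (3.1) and the level condition,
$$Nw(g)+Mw(\{f_I\})\ge Nw(g)+M\sum_{i\in I}w(f_i)-N\delta k-M\alpha.$$
Since $Nk=(r+1)M$ and $\delta$ is arbitrary,
$$w(\{f_I\})+\alpha\ge\sum_{i\in I}w(f_i).\tag{3.2}$$
The same $w$ satisfies the corresponding inequalities for $\tau_X$.

*Step 3: passing to all tuples.* These conditions and the bound on $w(h)$ are closed in $\mathcal W$. By compactness, some $w$ satisfies them for all tuples in $R$.

The prime ideal $\mathfrak p=\{w=\infty\}$ does not contain $h$, so $X$ is smooth at $\mathfrak p$. If $\mathfrak p\ne0$, choose étale coordinates there with $f_1\in\mathfrak p$. Their $\tau_X$-bracket is a unit at $\mathfrak p$, contradicting (3.2). Thus $w$ is a valuation, and (2.1) gives the result. ∎

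For a Kollár valuation $v$ and $w\in\operatorname{Val}_x^*$, let $\operatorname{in}_vw$ be the graded filtration of $\operatorname{gr}_vR$ given by the initial ideals of the $\mathfrak a_\lambda(w)$. It has the same volume as $w$. If $w\le Cv$, then $\operatorname{in}_vw\le C\xi$.

**Corollary 3.3.** *Let $v,w\in\operatorname{Val}_x^*$.*

1. *There is a valuation $u\ge v\boxplus w$ in $\operatorname{Val}_x^*$ with $A(u)\le A(v)+A(w)$.*
2. *If $v$ is a Kollár valuation, $\operatorname{in}_vw$ has level $A_X(w)$ for $\tau_{X_0}$ and level $A_{\mathcal F}(w)$ for $\tau_0$. There is a valuation $u\ge\operatorname{in}_vw$ on $X_0$, invariant for the grading, with $A_{X_0}(u)\le A_X(w)$ and $A_{\mathcal F_0}(u)\le A_{\mathcal F}(w)$.*

*Proof.* By multilinearity, levels add under $\boxplus$. Proposition 3.2 then gives (1).

For (2), use the basis of §2.3. The Wronskian of the $\operatorname{in}(g_j)$ is the class of $W_k(g)$ in degree $\sum v(g_j)-MA_{\mathcal F}(v)$. It is therefore either zero or $\operatorname{in}W_k(g)$. This proves the level inequalities on homogeneous elements, and hence on all elements. Apply Proposition 3.2 and Lemma 2.1(3). ∎

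## 4. Reduction to Kollár components

In this section $x$ may be any point of codimension at least two, and $R$ is its local ring.

**Theorem 4.1.** *Let $D\ge0$ be $\mathbb Q$-Cartier with $(X,D)$ klt, and let $v\in\operatorname{Val}_x^*$. Let $E_p$ be a Kollár component computing $\operatorname{lct}(X,D;\mathfrak a_p(v))$. For $p\gg0$ there are multiples $w_p\ge v$ of $\operatorname{ord}_{E_p}$ such that*
$$\lim_p A_{X,D}(w_p)=\operatorname{lct}(X,D;\mathfrak a_\bullet(v))\le A_{X,D}(v),$$
*and, for every $(\mathcal F,B)$,*
$$\limsup_p\bigl(A_{\mathcal F}(w_p)-w_p(D)\bigr)\le A_{\mathcal F}(v)-v(D).$$

If $v$ and $D$ are invariant under a torus, so is $E_p$, since it is an lc place of an invariant lc pair.

### 4.1. A positivity lemma on cones

Let $E$ be a Kollár component with different $\Delta_E$, and put $L=-E|_E$. The degeneration along $\operatorname{ord}_E$ is the orbifold cone with ring $R_0=\bigoplus_j H^0(E,\lfloor jL\rfloor)$.

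A homogeneous element $f$ has a $\mathbb Q$-divisor $\operatorname{div}_Ef\sim_{\mathbb Q}\xi(f)L$. A prime divisor $P$ over $E$ defines an invariant valuation by $w_P(f)=\operatorname{ord}_P(\operatorname{div}_Ef)$, and $A_{X_0}(w_P)=A_{E,\Delta_E}(P)$.

**Lemma 4.2.** *Let $\varphi$ be a formal root of a homogeneous element of $R_0$. Suppose $(E,\Delta_E+\operatorname{div}_E\varphi)$ is lc with $\mathbb Q$-trivial log canonical class. Put $\Psi(w)=w(\varphi)-A_{\mathcal F_0}(w)$. For every $\epsilon>0$ there are $q>0$ and a homogeneous $0\ne h\in R_0$ such that*
$$\xi(h)/q\le\Psi(\xi)+2\epsilon,\qquad w(h)/q\ge\Psi(w)-\epsilon A_{X_0}(w)$$
*for every valuation $w$ on $X_0$ with $A_{X_0}(w)<\infty$.*

*Proof.* Take $\epsilon$ rational, put $d=\Psi(\xi)$, and let $\kappa$ be the residue field of $x$.

*Step 1: one resolution.* Let $\mu:Y\to E$ be a log resolution. Let $\Delta=\sum\delta_PP$ be the strict transform of $\Delta_E+\operatorname{div}_E\varphi$ plus the reduced exceptional divisor. Then $K_Y+\Delta$ is pseudo-effective.

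On an adapted cover $\pi$, consider the bundle $\mathcal A$ of degree zero forms generated locally by:

- the forms in $\Omega_{Y/\mathbb C}$;
- the forms $y^{1-\delta_P}d\log y$, where $y$ is an equation of $P$;
- the form $d\log\ell$, where $\ell$ generates the pullback of a Cartier multiple of $L$.

This bundle is a successive extension of trivial bundles and the orbifold cotangent bundle of $(Y,\Delta)$ over $\kappa$. Apply (K7) over $\bar\kappa$ to the graded pieces of $\bigwedge^r\mathcal A$. Any line bundle receiving a non-zero map from $\bigwedge^r\mathcal A$ then has non-negative degree on pullbacks of movable classes.

For a prime divisor $P\subset Y$, let $\sigma_P$ be the minimum of $w_P(\varphi\,\tau_0(\omega))$, where $\omega$ runs over wedge products of generators of $\mathcal A$ at $P$. The tensor $\varphi\tau_0$ has degree $d$. It therefore maps $\bigwedge^r\mathcal A$ non-trivially to a line bundle of class $\pi^*(d\mu^*L-\sum\sigma_PP)$. By [BDPP13],
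$$d\mu^*L-\sum\sigma_PP\quad\text{is pseudo-effective.}\tag{4.1}$$

All the generators are logarithmic at $w_P$, so $\sigma_P\ge\Psi(w_P)$.

We claim that also $\sigma_P\ge0$ if $P$ is not exceptional. Let $1-1/e$ be its coefficient in $\Delta_E$. Then $ew_P$ is the order along the cone over $P$, and $1-\delta_P=1/e-w_P(\varphi)$. Along that divisor, $\tau_0$, $d\log\ell$ and the forms in $\Omega_{Y/\mathbb C}$ are regular, while $d\log y$ has a simple pole. Hence
$$\sigma_P\ge w_P(\varphi)+(1-\delta_P)-1/e=0.$$

Add $\epsilon\mu^*L$ to (4.1) and push forward. We obtain an effective $H\sim_{\mathbb Q}(d+\epsilon)L$ with $\operatorname{ord}_PH\ge\Psi(w_P)$ for every $P\subset Y$.

*Step 2: all resolutions at once.* Let $j_0L$ be a very ample Cartier divisor. Choose $q\ge1/\epsilon$ and a multiple $j$ of $j_0$ with
$$q(d+\epsilon)+nj_0\le j\le q(d+2\epsilon).$$
These choices do not depend on $Y$. By Nadel vanishing and Castelnuovo–Mumford regularity, $\mathcal O_E(jL)\otimes\mathcal J(E,\Delta_E+qH)$ is globally generated. So the space of $h\in H^0(E,jL)$ satisfying
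$$w_P(h)\ge q\Psi(w_P)-A_{X_0}(w_P)\quad\text{for all }P\subset Y$$
is non-zero. These finite-dimensional spaces decrease as $Y$ increases. Hence one $h\ne0$ works for every $P$ over $E$.

If $w$ is divisorial, then $w^{\mathbb G_m}=bw_P+b'\xi$ for some $P$ and some $b,b'\ge0$. Since $j\ge qd$, Lemma 2.1(3) gives $w(h)\ge q\Psi(w)-A_{X_0}(w)$. Lemma 2.1(2) extends this to all $w$. ∎

### 4.2. Proof of Theorem 4.1

Write $\mathfrak a_p=\mathfrak a_p(v)$ and $c_p=\operatorname{lct}(X,D;\mathfrak a_p)$. Rescale $\operatorname{ord}_{E_p}$ to $v_p$ with $v_p(\mathfrak a_p)=p$. Then $A_{X,D}(v_p)=pc_p\le A_{X,D}(v)$, so $v_p(\operatorname{Jac}_X)\le C$ with $C$ independent of $p$. By (K2),
$$v_p(\mathfrak a_\bullet)\ge\rho_p:=\frac{p-C}{p+e},\qquad\rho_p\to1.$$
Thus $w_p=v_p/\rho_p$ satisfies $w_p\ge v$ and the first assertion.

Fix $p$ so large that $c_p<1$, and take a general $g\in\mathfrak a_p$. The pair $(X,D+c_p\operatorname{div}g)$ is lc with lc place $E_p$. Degenerate along $w_p$, and let $\varphi$ be the initial form of a formal equation of $D+c_p\operatorname{div}g$. By adjunction, Lemma 4.2 applies and gives $h$ and $q$.

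Apply Proposition 3.2 to $\operatorname{in}_{w_p}v\le\xi$ and to $h$, using Corollary 3.3(2). We get a valuation $w\ge\operatorname{in}_{w_p}v$ with
$$A_{X_0}(w)\le A_X(v),\qquad A_{\mathcal F_0}(w)\le A_{\mathcal F}(v),\qquad w(h)\le\xi(h)+q\epsilon.$$
Lemma 4.2 then gives $\Psi(w)\le\Psi(\xi)+O(\epsilon)$. On the other hand,
$$\Psi(w)\ge v(D)+pc_p-A_{\mathcal F}(v),\qquad \Psi(\xi)=w_p(D)+pc_p/\rho_p-A_{\mathcal F}(w_p).$$
Letting $\epsilon\to0$, we obtain
$$A_{\mathcal F}(w_p)-w_p(D)\le A_{\mathcal F}(v)-v(D)+pc_p(\rho_p^{-1}-1).$$
The last term tends to zero. ∎

**Corollary 4.3.** *If $x\in(X,\mathcal F,B)$ is $t$-klt, there is $c>0$ with $A\ge cA_X$ on $\operatorname{Val}_x^*$.*

*Proof.* Consider the valuations which are non-negative on $\mathcal O_{X,x}$ and have $A_X\le1$, including the trivial one. This set is compact, since $v(f)\le1/\operatorname{lct}_x(f)$ on it. So $A_{\mathcal F}$ attains a finite minimum $\lambda\le0$ at some $v$, and $A\ge(1-t+t\lambda)A_X$.

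If $\lambda=0$ we are done. Otherwise it suffices to find a divisor with $A_{\mathcal F}=\lambda A_X$. We may assume that the centre $\eta$ of $v$ has codimension at least two.

Apply Theorem 4.1 at $\eta$ with $D=0$. By (K4), a subsequence of the $w_p$ has a quasi-monomial limit $v'$. To apply (K4) when $\eta$ is not closed, lift a transcendence basis $z$ of its residue field and pass to the generic fibre over $\overline{\mathbb C(z)}$. This preserves Kollár components, and quasi-monomial valuations restrict to quasi-monomial ones.

By lower semicontinuity, $v'$ also attains $\lambda$. Choose coordinates in which it has rationally independent weights. By Lemma 2.1(1), $A_{\mathcal F}-\lambda A_X$ is linear in the weights near $v'$. It is non-negative and vanishes at $v'$, so it vanishes at the nearby rational weights. ∎

## 5. The minimiser of the mixed normalised volume

### 5.1. Existence and uniqueness

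**Theorem 5.1.** *At a $t$-klt foliated singularity, $\widehat{\operatorname{vol}}{}^{[t]}$ has a minimiser, unique up to scaling.*

*Proof.* For existence we use a form of the generic limit argument of [Blu18]. Take a minimising sequence with $v_i(\mathfrak m)=1$. By Corollary 4.3 and (K1), the numbers $A_X(v_i)$ are bounded.

Let $\Omega$ be the ultrapower of $\mathbb C$ along a non-principal ultrafilter on $\mathbb N$. Represent $f\in R\otimes\Omega$ by a sequence $f_i\in R$, and put $v(f)=\lim v_i(f_i)$ along the ultrafilter. If $f\ne0$, then $\operatorname{ord}_xf_i$ is bounded for almost all $i$, so $v(f)$ is finite by (K1). Thus $v$ is a valuation on $X_\Omega$ centred at $x$. Formula (2.1) gives $A_X(v)<\infty$ and $A(v)\le\lim A(v_i)$.

For fixed $p$, the ideals $\mathfrak a_p(v_i)\supset\mathfrak m^p$ define an ideal $\mathfrak b_p\subset\mathfrak a_p(v)$. Multiplicity is constructible in bounded families, so $\operatorname{mult}\mathfrak b_p=\operatorname{mult}\mathfrak a_p(v_i)$ for almost all $i$. Since $\operatorname{vol}(v)\le\operatorname{mult}(\mathfrak b_p)/p^n$, (K2) gives $\operatorname{vol}(v)\le\lim\operatorname{vol}(v_i)$.

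The field $\Omega$ is algebraically closed and has the cardinality of $\mathbb C$. It is therefore isomorphic to $\mathbb C$ over a countable field of definition of our data. This isomorphism transports $v$ to a minimiser on $X$.

Now let $v,w$ be minimisers with $A(v)=A(w)=1$, and suppose $v\ne w$. Corollary 3.3(1) and (K6) give $u$ with $A(u)\le2$ and $\operatorname{vol}(u)<2^{-n}\operatorname{vol}(v)$. This contradicts minimality. ∎

### 5.2. Finite generation

**Lemma 5.2.** *Let $v$ be the minimiser, let $w\ge v$ lie in $\operatorname{Val}_x^*$, and let $0\ne f\in\mathfrak m$. Then*
$$A(w)-A(v)\ge\frac{A(v)}{n\,v(f)}\bigl(w(f)-v(f)\bigr).$$

*Proof.* We first show that every valuation $u\ge v$ satisfies
$$u(f)\operatorname{vol}(u)\le v(f)\operatorname{vol}(v).\tag{5.1}$$
Lift a homogeneous basis of $\operatorname{gr}_vR/(\operatorname{in}f)$ to elements $g_i\in R$. The initial forms of the $f^jg_i$ form a basis of $\operatorname{gr}_vR$. With $H(\lambda)=\#\{i:v(g_i)<\lambda\}$, we get
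$$\ell(R/\mathfrak a_\lambda(v))=\sum_{j\ge0}H(\lambda-jv(f)),\qquad \ell(R/\mathfrak a_\lambda(u))\le\sum_{j\ge0}H(\lambda-ju(f)).$$
Since $H$ is increasing, $b\sum_jH(\lambda-jb)$ lies between $\int_0^\lambda H$ and $\int_0^{\lambda+b}H$ for every $b>0$. This proves (5.1).

Apply Corollary 3.3(1) to $(1-s)v$ and $sw$. The resulting $u$ satisfies $u\ge v$ and $u(f)\ge(1-s)v(f)+sw(f)$. Minimality and (5.1) give
$$1+s\,\frac{w(f)-v(f)}{v(f)}\le\Bigl(1+s\,\frac{A(w)-A(v)}{A(v)}\Bigr)^n.$$
Differentiate at $s=0$. ∎

We state the next criterion equivariantly, for use in Section 6.

**Proposition 5.3.** *Let a possibly trivial torus $T$ act on $X$, fixing $x$, with $\tau$ homogeneous. Let $v\in\operatorname{Val}_x^*$ be invariant. Suppose that for each homogeneous $0\ne f\in\mathfrak m$ there is $c_f>0$ with*
$$A(w)-A(v)\ge c_f\bigl(w(f)-v(f)\bigr)$$
*for all invariant $w\ge v$ in $\operatorname{Val}_x^*$. Then $v$ is a Kollár valuation and computes $\operatorname{lct}(X;\mathfrak a_\bullet(v))$.*

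*Proof. Step 1: perturbed thresholds.* Let $D=\epsilon\operatorname{div}f$, where $0\le\epsilon<c_f$ is rational and $(X,D)$ is klt. Put
$$\delta=A_{X,D}(v)-\operatorname{lct}(X,D;\mathfrak a_\bullet(v))\ge0.$$
Theorem 4.1 gives invariant $w_p\ge v$ with
$$A(w_p)-A(v)\le\epsilon\bigl(w_p(f)-v(f)\bigr)-(1-t)\delta+o(1).$$
The hypothesis forces $\delta=0$.

*Step 2: $v$ is quasi-monomial.* By (K4) and Step 1 with $\epsilon=0$, there is a quasi-monomial $w\ge v$ with $A_X(w)=A_X(v)$. Step 1 with $\epsilon>0$ gives $A_{X,D}(w)\ge A_{X,D}(v)$, so $w(f)\le v(f)$. This holds for all homogeneous $f$. Hence $v=w^T$, which is quasi-monomial.

*Step 3: a complement containing $D$.* This step is a standard argument (compare [LX18, XZ25]). Choose a simplicial cone on which $v$ has rationally independent weights. The function
$$w\mapsto A_{X,D}(w)-A_{X,D}(v)\,w(\mathfrak a_\bullet(v))$$
is convex on this cone and vanishes at $v$. In particular, it is Lipschitz near $v$. By Diophantine approximation, for any $\eta>0$, $v$ lies in a cone spanned by divisors $F_i$ on which this function is less than $\eta$. Using $\mathfrak a_p(v)$ with $p\gg0$, we find a klt pair $(X,D+D')$ for which all the $F_i$ have log discrepancy less than $\eta$.

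By [BCHM10], we can extract the $F_i$ and run a $-(K+D+\sum F_i)$-MMP over $X$. For small $\eta$, the resulting pair is lc by the ACC for log canonical thresholds [HMX14], and its anti-log canonical class is semiample. Thus there is an lc pair $(X,D+\Gamma)$ having all the $F_i$, and hence $v$, as lc places.

*Step 4: making the complement special.* Choose an equivariant log smooth model on which $v$ is monomial, and write it as the blow-up of a homogeneous ideal $\mathfrak c\subset\mathfrak m$. Apply Step 3 to a homogeneous $f\in\mathfrak c$ with $v(f)=v(\mathfrak c)$.

Now replace $f$ by a general linear combination of $f$ and generators of $\mathfrak c$. The pair remains lc near $x$, and $v$ remains an lc place. The strict transform of the boundary contains a positive multiple of a general member of a free ample linear system. So (K5) applies. ∎

Lemma 5.2 and Proposition 5.3 with trivial $T$ give the following.

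**Theorem 5.4.** *The minimiser of $\widehat{\operatorname{vol}}{}^{[t]}$ is a Kollár valuation.*

## 6. $t$-K-stability of foliated cones

### 6.1. The $\beta$-invariant

A *foliated cone* $(X,\mathcal F,B;\xi)$ is a foliated singularity with a good torus action preserving $(\mathcal F,B)$, together with a Reeb vector $\xi$ such that $A(\xi)>0$. Here $x$ is the vertex. Unless stated otherwise, invariance refers to the torus $T$ generated by $\xi$.

Let $\nu$ be a graded filtration, or an invariant valuation with $A_X<\infty$. Define
$$S(\nu)=\lim_{\lambda\to\infty}\frac{\sum\nu(f_i)}{\sum\xi(f_i)},$$
where $(f_i)$ is a homogeneous basis, compatible with $\nu$, of the part of $R$ of weight less than $\lambda$.

The Okounkov body construction [BC11, LX18] gives a probability measure $\mu$ and concave transforms $G_\nu$, increasing in $\nu$, such that
$$S(\nu)=\int G_\nu\,d\mu,\qquad \operatorname{vol}(\nu)=\operatorname{vol}(\xi)\int G_\nu^{-n}\,d\mu,\qquad G_{\xi+s\nu}=1+sG_\nu.\tag{6.1}$$
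For invariant $w\in\operatorname{Val}_x^*$, differentiation and Jensen's inequality give
$$\frac{d}{ds}\Big|_{s=0^+}\log\operatorname{vol}(\xi+sw)=-nS(w),\qquad S(w)\ge\Bigl(\frac{\operatorname{vol}(\xi)}{\operatorname{vol}(w)}\Bigr)^{1/n}.\tag{6.2}$$

If $w\ge u$ are invariant valuations, with $u$ possibly trivial, and $0\neq f\in\mathfrak m$ is homogeneous, then
$$S(w)-S(u)\ge\frac{w(f)-u(f)}{n\,\xi(f)}.\tag{6.3}$$
Indeed, take a homogeneous basis $f^jg_i$ compatible with $u$, as in Lemma 5.2. The ratio of $\sum j$ to $\sum\xi(f^jg_i)$ tends to $1/(n\xi(f))$.

**Definition 6.1.** Put $\beta(w)=A(w)-A(\xi)S(w)$. A *special degeneration* is the degeneration $X_w$ along an invariant Kollár component $w$, equipped with the same $\xi$.

1. The cone is *$t$-K-semistable* if $\beta(w)\ge0$ for all special degenerations.
2. It is *$t$-K-polystable* if, in addition, $\beta(w)=0$ implies $X_w\cong X$ as foliated cones.

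By (6.2), $\beta(w)$ is a positive multiple of the derivative of $\widehat{\operatorname{vol}}{}^{[t]}(\xi+sw)$ at zero. It is thus the foliated form of the Futaki invariant used in [LX18, LWX21].

**Lemma 6.2.** *Let $T'\supset T$ be a torus preserving $(\mathcal F,B)$. Suppose $\beta\ge0$ on $T'$-invariant Kollár components. Then $\beta(w)\ge0$ for every $T$-invariant valuation with $A_X(w)<\infty$, and the cone is $t$-klt.*

*Proof.* Since $\beta(\xi+w)=\beta(w)$, we may assume that $w$ is centred at $x$. For a very general Reeb vector $\xi'$ of $T'$, the filtration $\operatorname{in}_{\xi'}w$ is $T'$-graded and has the same $S$-invariant as $w$. Corollary 3.3(2) and Theorem 4.1 give $T'$-invariant rescaled Kollár components $w_p\ge\operatorname{in}_{\xi'}w$ with $\limsup A(w_p)\le A(w)$. Hence $\beta(w)\ge0$.

Choose homogeneous $g_i\in R$ with $\{g\}\ne0$, and a non-zero homogeneous multiple $f\in\mathfrak m$ of $\{g\}^m$. Then $A_{\mathcal F}(w)\ge-w(f)$. By (6.3) with trivial $u$, there is $c>0$ such that $A(w)\ge cw(f)\ge-cA_{\mathcal F}(w)$ for invariant $w$. Lemma 2.1(3) extends $A+cA_{\mathcal F}\ge0$ to all valuations with $A_X<\infty$. This gives $A\ge\frac{(1-t)c}{t+c}A_X$. ∎

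### 6.2. The semistable degeneration

**Lemma 6.3.** *Let $v$ be a Kollár valuation at a foliated singularity. Let $w$ be a Kollár component of $X_0$, invariant for the grading. For small $s>0$ there is $v_s\in\operatorname{Val}_x^*$ with*
$$A(v_s)\le A(v)+sA(w),\qquad \operatorname{vol}(v_s)\le\operatorname{vol}(\xi_v+sw),$$
*where $\xi_v$ is the grading. If $X$ is itself a cone and $v,w$ are $T$-invariant, we can take $v_s$ invariant with $S(v_s)\ge S(v)+sS(w)$.*

*Proof.* Consider $\tilde v(f)=(v(f),w(\operatorname{in}f))$, with values in the lexicographically ordered group $\mathbb R^2$. Its graded ring $\operatorname{gr}_wR_0$ has dimension $n$, so $\tilde v$ is Abhyankar. By [KK05], it is monomial in étale coordinates $y$ on a smooth model.

Let $v_s$ be the monomial valuation with weights $v(y_i)+sw(\operatorname{in}y_i)$. For each fixed $f$ and all small $s$,
$$v_s(f)=v(f)+sw(\operatorname{in}f).\tag{6.4}$$
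By (2.3), $\tilde v([y_I])\ge-(A_{\mathcal F}(v),A_{\mathcal F_0}(w))$, and likewise for $\tau_X$. Lemma 2.1(1) gives the bound on $A(v_s)$.

Lift finitely many bihomogeneous generators of $\operatorname{gr}_wR_0$ to $f_i\in R$, and take $s$ so small that (6.4) holds for them. A monomial basis of $\operatorname{gr}_wR_0$ lifts to monomials in the $f_i$. These span each $R/\mathfrak m^j$ and satisfy (6.4). Counting them gives the volume bound.

In the cone case, choose the $f_i$ homogeneous and replace $v_s$ by $v_s^T$. The same monomials form a homogeneous basis of $R$, which gives the bound on $S(v_s)$. ∎

**Theorem 6.4.** *A Kollár valuation $v$ at a $t$-klt foliated singularity is a minimiser if and only if its degeneration is $t$-K-semistable. In that case the degeneration is $t$-klt, with minimiser $\xi$ and the same local volume.*

*Proof.* We have $A(v)=A(\xi)$ and $\operatorname{vol}(v)=\operatorname{vol}(\xi)$. Suppose $v$ is a minimiser. For an invariant Kollár component $w$ of $X_0$, Lemma 6.3 gives
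$$A(\xi)\operatorname{vol}(\xi)^{1/n}\le\bigl(A(\xi)+sA(w)\bigr)\operatorname{vol}(\xi+sw)^{1/n}.$$
Differentiating and using (6.2), we get $\beta(w)\ge0$.

Conversely, suppose the degeneration is $t$-K-semistable, and let $u\in\operatorname{Val}_x^*$. Corollary 3.3(2) gives an invariant $w$ on $X_0$ with $A(w)\le A(u)$ and $\operatorname{vol}(w)\le\operatorname{vol}(u)$. By Lemma 6.2 and (6.2),
$$A(u)\operatorname{vol}(u)^{1/n}\ge A(\xi)S(w)\operatorname{vol}(w)^{1/n}\ge A(\xi)\operatorname{vol}(\xi)^{1/n}.$$
So $v$ is a minimiser.

Finally, $X_0$ is $t$-klt by Lemma 6.2, and it is its own degeneration along $\xi$. The converse just proved shows that $\xi$ is its minimiser. ∎

### 6.3. The polystable degeneration

For a $t$-K-semistable cone $X$, write $X\rightsquigarrow X_w$ for a special degeneration with $\beta(w)=0$.

**Proposition 6.5.** *If $X\rightsquigarrow X_1,X_2$ along $w_1,w_2$, then $X_1$ and $X_2$ are $t$-K-semistable. The filtrations $\operatorname{in}_{w_1}w_2$ and $\operatorname{in}_{w_2}w_1$ are Kollár components with $\beta=0$, and they give isomorphic degenerations.*

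*Proof.* Let $w$ be a $T\times\mathbb G_m$-invariant Kollár component of $X_1$. Lemmas 6.2 and 6.3 give $0\le\beta(w_1)+s\beta(w)$. So $X_1$ is $t$-K-semistable by Lemma 6.2, and likewise $X_2$.

Put $\nu=\operatorname{in}_{w_1}w_2$, so that $S(\nu)=S(w_2)$. Take $u\ge\nu$ as in Corollary 3.3(2). Then $0\le\beta(u)\le\beta(w_2)=0$, which forces
$$A_{X_1}(u)=A_X(w_2),\qquad A_{\mathcal F_1}(u)=A_{\mathcal F}(w_2),\qquad S(u)=S(\nu).\tag{6.5}$$
Since $\beta(u)=0$, inequality (6.3) verifies the hypothesis of Proposition 5.3. So $u$ is a Kollár valuation computing $\operatorname{lct}(X_1;\mathfrak a_\bullet(u))$.

We claim that $u=\nu$. By (6.1) and (6.5), $G_u=G_\nu$ almost everywhere, so $\operatorname{vol}(u)=\operatorname{vol}(\nu)$. By (K6), for every non-zero $f$ and every divisor $F$ over $X_1$,
$$A_{X_1}(F)+\operatorname{ord}_Ff\ge\bigl(A_{X_1}(u)+u(f)\bigr)\operatorname{ord}_F\mathfrak a_\bullet(\nu).$$
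Hence $f\in\mathcal J(\mathfrak a_\bullet(\nu)^\lambda)$ for $\lambda<A_{X_1}(u)+u(f)$ [JM12, BdFFU15]. The restriction theorem for multiplier ideals, applied to the Rees family of $w_1$, gives
$$\mathcal J(\mathfrak a_\bullet(\nu)^\lambda)\subset\operatorname{in}_{w_1}\mathcal J(\mathfrak a_\bullet(w_2)^\lambda)\subset\mathfrak a_{\lambda-A_X(w_2)}(\nu).$$
By (6.5), $\nu(f)\ge u(f)$, proving the claim. In particular $u$ is integer valued, so it is a Kollár component.

The same holds with the indices exchanged. Both iterated graded rings are the bigraded ring of $R$ for the two filtrations $w_1,w_2$. By (2.3) and (6.5), both induced brackets are the class of $[g]$ in bidegree $-(A_{\mathcal F}(w_1),A_{\mathcal F}(w_2))$. So the two foliated cones agree. ∎

**Theorem 6.6.** *Every $t$-K-semistable cone reaches a $t$-K-polystable cone by a finite chain of degenerations $\rightsquigarrow$. The latter cone is unique up to isomorphism.*

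*Proof.* By Proposition 6.5 and induction, any two chains can be continued to a common cone. This gives uniqueness.

For existence, choose a reachable cone $Y$ and a torus $T'\supset T$ of its automorphisms, with $\dim T'$ as large as possible. Suppose $Y\rightsquigarrow Y_w$.

On the Reeb cone of $T'$, the function $\beta$ is linear and non-negative. It vanishes at the interior point $\xi$, so it is zero. Choose integral Reeb vectors $\xi_1,\dots,\xi_d$ generating $T'$, and apply Proposition 6.5 to each in turn. We obtain a $T'$-invariant Kollár component $u=\operatorname{in}_{\xi_d}\cdots\operatorname{in}_{\xi_1}w$ and a chain from $Y_w$ to $Y_u$.

The torus $T'\times\mathbb G_m$ acts on $Y_u$. By maximality, $u$ is given by a weight of $T'$, so $Y_u\cong Y$. We therefore have a cycle $Y\rightsquigarrow Y_w\rightsquigarrow\cdots\rightsquigarrow Y$.

Embed the cones of this cycle in one representation $V$ of $T$, using all homogeneous functions up to a large weight. With coordinates $x_i$, record their ideals and the elements $\{x_I\}^m$ up to a common scalar. This gives points of a scheme of finite type over a multigraded Hilbert scheme [HS04]. Each degeneration is a limit under a one-parameter subgroup of $\operatorname{GL}(V)^T$. Orbits lying in each other's closures coincide, so $Y_w\cong Y$. ∎

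This completes the proof of Theorem 1.2.

### 6.4. Some examples

**Corollary 6.7.** *Let $V$ be a klt Fano variety with a foliation $\mathcal G$ such that $K_{\mathcal G}\sim_{\mathbb Q}qK_V$ and $-K^{[t]}:=-(1-t)K_V-tK_{\mathcal G}$ is ample. Let $X$ be the cone over $V$ for a Cartier multiple $L$ of $-K_V$, and let $\mathcal F$ be the inverse image of $\mathcal G$. The following are equivalent.*

1. *The mixed $\beta$-invariant of [Pap26a] is non-negative on all divisors over $V$.*
2. *The vertex is $t$-klt, and the degree valuation $\xi$ minimises $\widehat{\operatorname{vol}}{}^{[t]}$.*

*Proof.* We have $A(\xi)L\sim_{\mathbb R}-K^{[t]}$. For a divisor $P$ over $V$, we have $A(w_P)=A^{[t]}_{V,\mathcal G}(P)$ and $S(w_P)=S_L(P)$. So $\beta(w_P)$ is the mixed $\beta$-invariant of $P$. Every invariant Kollár component has the form $bw_P+b'\xi$ with $b\geq0$. Apply Lemma 6.2 and Theorem 6.4. ∎

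For algebraically integrable $\mathcal G$, condition (1) is the criterion for $t$-K-semistability in [Pap26a, Theorem 1.4].

**Example 6.8.** Let $\mathcal F$ be generated at $0\in\mathbb A^n$ by a singular vector field with non-nilpotent linear part. It is log canonical [MP13], so $A\ge(1-t)A_X$, with equality at $\operatorname{ord}_0$. Since $\operatorname{ord}_0$ minimises the ordinary normalised volume, it is also our minimiser. The degeneration is the linear part, and the local volume is $(1-t)^nn^n$.

**Example 6.9.** Let $\tau=y\partial_x+x^k\partial_y$ with $k\ge2$, and let $t<\frac{k-1}{2(k+1)}$. Since $A_{\mathcal F}(w)\ge-w(y)\ge-A_X(w)$, the origin is $t$-klt.

The monomial valuation $v$ with weights $(1,\frac1{1-2t})$ degenerates $\tau$ to $y\partial_x$, so $B_0=(y=0)$. On this toric cone, the valuation with weights $(a,b)$ has $A=a+(1-2t)b$ and $S=A/2$. As $A(\xi)=2$, the invariant $\beta$ vanishes on all toric valuations. By Lemma 6.2 and Theorem 6.4, $v$ is the minimiser, and the local volume is $4(1-2t)$. In particular, the minimiser varies with $t$.

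## 7. Boundedness of $t$-K-semistable foliated cones

We first record that every foliated singularity satisfies
$$A_{\mathcal F}\le A_X.\tag{7.1}$$
To see this, pass to a small $\mathbb Q$-factorialisation and drop $B$, which can only increase $A_{\mathcal F}$. On a local index one cover of $K_{\mathcal F}-K_X$, which is klt, the foliation is defined by a reflexive form $\omega$ with no divisorial zeros. By Lemma 2.1(1), $A_X-A_{\mathcal F}$ at a divisor is the order of $\omega$ as a logarithmic form. This is non-negative, because reflexive forms on klt varieties extend to resolutions [GKKP11]. Lemma 2.1(2) gives (7.1) for the other valuations.

We use [XZ24, Theorem 1.4]. It says that $n$-dimensional polarised klt cones $(X_0;\xi)$ satisfying
$$\widehat{\operatorname{vol}}(X_0)\ge\epsilon,\qquad \widehat{\operatorname{vol}}(X_0)\ge\theta\,A_{X_0}(\xi)^n\operatorname{vol}(\xi)$$
are bounded, for fixed $\epsilon,\theta>0$. Here $\widehat{\operatorname{vol}}(X_0)\le n^n$ is the ordinary local volume at the vertex. Boundedness means that they are fibres of finitely many families with fibrewise good actions of tori $T'$, with $\xi$ in the Reeb cone of $T'$.

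*Proof of Theorem 1.3.* Put $c=1-t/t'$. Since the singularity is $t'$-lc, we have $A\ge cA_X$. Let $v$ be the minimiser, scaled so that $A_X(v)=A_{X_0}(\xi)=1$. By (7.1) on $X_0$ and Theorem 6.4,
$$\widehat{\operatorname{vol}}(X_0)\ge A(\xi)^n\operatorname{vol}(\xi)\ge\max\{\epsilon,\ c^n\operatorname{vol}(\xi)\}.$$
So the polarised cones $(X_0;\xi)$ are bounded.

After stratifying, we may work in one family with $T'$-homogeneous generators $x_1,\dots,x_p$, on which $A_{X_0}$ and $\operatorname{vol}$ are fixed functions on the Reeb cone. The volume is proper on the slice $A_{X_0}=1$ [LX18], and $\operatorname{vol}(\xi)\le n^nc^{-n}$. Hence the weights $\xi(x_i)$ lie in a fixed compact subset of $(0,\infty)$.

It remains to bound $\tau_0$. By (7.1), the ordinary local volume of $x\in X$ is at least $\epsilon$. The finite degree formula [XZ21] then bounds the Cartier indices of $K_X$ and $K_{\mathcal F}$ at $x$ by $n^n/\epsilon$. So we may fix $m$.

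Since $A(\xi)>0$, we have $A_{\mathcal F_0}(\xi)>-(1-t)/t$. Each $\{x_I\}^m\in R_0$ is therefore $\xi$-homogeneous of bounded weight
$$m\Bigl(\sum_{i\in I}\xi(x_i)-A_{\mathcal F_0}(\xi)\Bigr).$$
It is thus a polynomial of bounded degree in the $x_i$. These polynomials determine $(\mathcal F_0,B_0)$, so the foliated cones are bounded.

Finally, $\xi$ is the minimiser on $X_0$. The local volume is therefore the minimum of $A(\xi')^n\operatorname{vol}(\xi')$ over the Reeb cone of $T'$. Leibniz's rule and (2.1) give
$$A_{\mathcal F_0}(\xi')=\max_I\Bigl(\sum_{i\in I}\xi'(x_i)-\xi'(\{x_I\})\Bigr).$$
This function depends only on which $T'$-weights occur in the elements $\{x_I\}^m$. There are finitely many possibilities, and hence finitely many local volumes. ∎

## References

[BC11] S. Boucksom, H. Chen, *Okounkov bodies of filtered linear series*, Compos. Math. 147 (2011).

[BCHM10] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

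[BdFFU15] S. Boucksom, T. de Fernex, C. Favre, S. Urbinati, *Valuation spaces and multiplier ideals on singular varieties*, in Recent Advances in Algebraic Geometry (2015).

[BDPP13] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013).

[Ber90] V. Berkovich, *Spectral Theory and Analytic Geometry over Non-Archimedean Fields*, AMS (1990).

[BLQ24] H. Blum, Y. Liu, L. Qi, *Convexity of multiplicities of filtrations on local rings*, arXiv:2208.04902.

[Blu18] H. Blum, *Existence of valuations with smallest normalized volume*, Compos. Math. 154 (2018).

[CHL+25] P. Cascini, J. Han, J. Liu, F. Meng, C. Spicer, R. Svaldi, L. Xie, *On finite generation and boundedness of adjoint foliated structures*, preprint (2025).

[CP19] F. Campana, M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS 129 (2019).

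[GKKP11] D. Greb, S. Kebekus, S. Kovács, T. Peternell, *Differential forms on log canonical spaces*, Publ. Math. IHÉS 114 (2011).

[HMX14] C. Hacon, J. McKernan, C. Xu, *ACC for log canonical thresholds*, Ann. of Math. 180 (2014).

[HS04] M. Haiman, B. Sturmfels, *Multigraded Hilbert schemes*, J. Algebraic Geom. 13 (2004).

[JM12] M. Jonsson, M. Mustaţă, *Valuations and asymptotic invariants for sequences of ideals*, Ann. Inst. Fourier 62 (2012).

[KK05] H. Knaf, F.-V. Kuhlmann, *Abhyankar places admit local uniformization in any characteristic*, Ann. Sci. ÉNS 38 (2005).

[Li18] C. Li, *Minimizing normalized volumes of valuations*, Math. Z. 289 (2018).

[LWX21] C. Li, X. Wang, C. Xu, *Algebraicity of the metric tangent cones and equivariant K-stability*, J. Amer. Math. Soc. 34 (2021).

[LX18] C. Li, C. Xu, *Stability of valuations: higher rational rank*, Peking Math. J. 1 (2018).

[LX20] C. Li, C. Xu, *Stability of valuations and Kollár components*, J. Eur. Math. Soc. 22 (2020).

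[MP13] M. McQuillan, D. Panazzolo, *Almost étale resolution of foliations*, J. Differential Geom. 95 (2013).

[Pap26a] T. S. Papazachariou, *K-stability of adjoint foliated structures*, arXiv:2605.21995.

[Pap26b] T. S. Papazachariou, *Singularity criteria for K-stability of adjoint foliated structures*, arXiv:2605.28140.

[Pap26c] T. S. Papazachariou, *Θ-reductivity and S-completeness for adjoint Fano foliated structures*, arXiv:2607.17878.

[Per01] J. V. Pereira, *Vector fields, invariant varieties and linear systems*, Ann. Inst. Fourier 51 (2001).

[Tem16] M. Temkin, *Metrization of differential pluriforms on Berkovich analytic spaces*, in Nonarchimedean and Tropical Geometry (2016).

[Xu20] C. Xu, *A minimizing valuation is quasi-monomial*, Ann. of Math. 191 (2020).

[XZ21] C. Xu, Z. Zhuang, *Uniqueness of the minimizer of the normalized volume function*, Camb. J. Math. 9 (2021).

[XZ24] C. Xu, Z. Zhuang, *Boundedness of log Fano cone singularities and discreteness of local volumes*, arXiv:2404.17134.

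[XZ25] C. Xu, Z. Zhuang, *Stable degenerations of singularities*, J. Amer. Math. Soc. 38 (2025).

[XZG26] C. Xu, Z. Zhuang, H. Guenancia, *Stable degeneration, non-degenerate forms, and Kaledin's conjecture*, arXiv:2606.02401.
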